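\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\BE}{\mathbb E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ind}{ind}
\setlist[enumerate]{itemsep=1pt,topsep=3pt}

\title{Circular Trace Reconstruction with $\exp(n^{o(1)})$ Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \emph{circular trace reconstruction}, one must recover a circular binary string of length $n$ from independent traces, each obtained by deleting every bit with probability $q$ and forgetting where the circle starts. The best previous worst-case bound, due to Narayanan and Ren, is $\exp(\tilde O(n^{1/3}))$ traces, and it applies only when $n$ has at most two prime factors.

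We prove that $\exp(n^{o(1)})$ traces suffice for every $n$ and every constant $q<1$. This answers two questions of Narayanan and Ren. The main ingredient is a rigidity theorem: if all blurred local statistics of a binary string vary analytically along a long arithmetic progression of positions, then the string is periodic. We do not reach the quasipolynomial bound that is now known for linear strings.
\end{abstract}

\section{Introduction}

A \emph{trace} of a string $x\in\{0,1\}^n$ is the subsequence left after each bit is deleted independently with probability $q$. Trace reconstruction \cite{Lev01,BKKM04} asks how many independent traces are needed to recover $x$. Narayanan and Ren \cite{NR21}, motivated by circular DNA, introduced the variant in which $x$ is written around a circle. A trace is then a circular string with no marked beginning, and the goal is to find $x$ up to rotation. (If instead $x$ is rotated at random before the deletions, we may forget the beginning of each trace, so our result covers that model too.)

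\subsection{Main Result and Comparison to Linear Trace Reconstruction}

For linear strings and constant $q$, the worst-case upper bound fell from $\exp(O(n^{1/3}))$ \cite{DOS17,NP17} to $\exp(\tilde O(n^{1/5}))$ \cite{Cha21}. Burudgunte, Valiant and Wang \cite{BVW26b} recently made it quasipolynomial, and a preprint of OpenAI \cite{OAI26a} lowers it to $\exp(O(\log^3 n\,(\log\log n)^6))$.

The circular problem has not followed. Narayanan and Ren proved the bound $\exp(\tilde O(n^{1/3}))$ when $n$ is a prime or a product of two primes, and to our knowledge this has remained the best bound for arbitrary strings (see \cite{BVW26a}). They asked whether $\exp(\tilde O(n^{1/5}))$ is possible for some lengths, and whether a subexponential bound holds for all lengths. Our theorem answers both questions.

\begin{theorem}\label{Main}
Suppose that the retention probability $p=1-q$ is at least $n^{-o(1)}$; for instance, $q<1$ may be any constant. Then every circular binary string of length $n$ can be determined from $\exp(n^{o(1)})$ traces, with failure probability at most $2^{-n}$.
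\end{theorem}

The theorem concerns the number of traces, not the running time. It falls short of the bound one would most like, namely $\exp((\log n)^{O(1)})$, and we give no explicit rate for the $o(1)$. A polynomial bound is ruled out by the linear lower bound $n^{\Omega(\log\log n)}$ of \cite{OAI26b}, since the circular problem is at least as hard as the linear one \cite[Proposition 1.1]{NR21}.

\subsection{Relation to Other Work}

From \cite{BVW26b} we take the general plan of building statistics scale by scale, with windows as long as the square of the blur, and of recovering phases from products of Fourier coefficients. That proof and the one in \cite{OAI26a} rely on the first position where two candidate strings differ: the abrupt start of their difference keeps its Fourier transform large. A circle has no such position, and our main task is to find a substitute.

Any substitute must use arithmetic. Real signals on a cycle can share all their low-order autocorrelations without being translates \cite{BNR20}, whereas integer signals are determined by their autocorrelations of order at most six \cite{GM95,BVW26a}. In \cite{BVW26a}, the latter fact gives an $\tilde O(n^6)$ bound for circular strings with a constant number of ones. It does not apply to blurred statistics, which are not integers.

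We also use some standard tools. The generating function identity in Section \ref{Estimation} is a circular, multivariate form of the one in \cite{DOS17,NP17}. Aperiodic words serve as markers, as in \cite{Rob89,Cha21}. The argument with distinct subset sums in Section \ref{Closing} is a familiar one from additive combinatorics \cite{TV06}.

\subsection{Proof Overview}

Fix $\eps>0$. We define statistics at $O(1/\eps)$ levels. A level-$j$ statistic varies on the scale $\sigma_j=n^{j\eps}$ and reads a window a little longer than $\sigma_j^2$. It is a product of Fourier components of level-$(j-1)$ statistics whose frequencies nearly cancel. At the top level the statistics are invariant under rotation, and $\exp(n^{O(\eps)})$ traces suffice to estimate them.

To descend a level, we recover each Fourier component by multiplying it with \emph{carriers}, which are short products of components that have prescribed frequencies and are not too small. If a carrier is missing, then there is a step $r$ such that all statistics at the positions $u+\theta r$ depend analytically on the integer $\theta$. We show that this forces a true period.

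For this we view the windows at $u+\theta r$ as a family of strings indexed by a time $\theta$. By induction we have carriers at all lower levels, so we can descend to individual bits, on a time interval that avoids the zeros of the carriers. The positions of these bits are analytic in $\theta$ and are integers, so they are polynomials. This lets us continue the lower-level statistics past the zeros and follow the family for a long time. If two marked words moved relative to each other, their distance would be a single nonconstant polynomial throughout, and they would eventually collide or move too fast. So there is no relative motion, and the string repeats.

\subsection{Outline}

Section \ref{Prelim} fixes conventions. Section \ref{Worst} defines the statistics and deduces Theorem \ref{Main} from the fact that they determine the string, which is proved in Section \ref{Induction}. Section \ref{Conclusion} lists open problems. One lemma of elementary complex analysis is proved in Appendix \ref{Omitted}.

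\section{Preliminaries}\label{Prelim}

Throughout, $\eps>0$ is fixed, $n$ is large, $\rho=n^\eps$ and $L=\log^2n$. We write $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to $\BZ$. A quantity is
\begin{itemize}[itemsep=0pt,topsep=3pt]
\item \emph{moderate} if its modulus is at most $n^{o(1)}$, and \emph{tame} if it is at most $\exp(n^{o(1)})$;
\item \emph{significant} if its modulus is at least $\exp(-n^{o(1)})$;
\item \emph{negligible} if its modulus is at most $\exp(-n^c)$ for a constant $c>0$.
\end{itemize}
We write $a\approx b$ if $a-b$ is negligible. All such estimates are uniform. The constants and $o(1)$ terms in a conclusion depend only on fixed parameters and on those in the hypotheses, and not on the strings, positions or statistics involved.

The theorem of Fine and Wilf \cite{FW65} says that a word of length at least $P+P'$ with periods $P$ and $P'$ has period $\gcd(P,P')$. So two periodic windows of a string whose overlap exceeds the sum of their periods have the same least period and the same periodic extension.

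Let $\psi$ be the convolution of the uniform densities on $[-\frac12,\frac12]$ and on $[-\frac1{8l^2},\frac1{8l^2}]$ for all $l\ge1$. Then $\psi$ is even, equals $1$ on $[-\frac14,\frac14]$, vanishes outside $[-\frac34,\frac34]$, and satisfies $\sum_{k\in\BZ}\psi(\xi-k)=1$. The function $\chi(z)=\int\psi(\xi)e(\xi z)\,d\xi$ is a product of sinc functions. It equals $1$ at $0$, vanishes at the other integers, and satisfies
\[|\chi(z)|\le C\exp\big(2\pi|\operatorname{Im}z|-c|z|^{1/2}\big).\]
The \emph{spectrum} of a bounded function $h$ on $\BR$ is the support of its Fourier transform. If it lies in $[-\Omega,\Omega]$, we have the sampling formula
\begin{equation}\label{Sampling}
h(t)=\sum_{l\in\BZ}h\Big(\frac{l}{5\Omega}\Big)\chi(5\Omega t-l).
\end{equation}

Next, let $T=n^\gamma$ for a constant $0<\gamma\le\eps$. An \emph{interval} or \emph{subinterval} always means a set $I$ of at least $T/n^{o(1)}$ consecutive integers in $[-T,T]$. Let $\Delta_I$ be the complex disc with the same center as $I$ and radius $10|I|$. Polynomials in $\theta$ always have degree $O(1)$.

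\begin{definition}
A function $u$ on $I$ is \emph{analytic} if $u\approx U$ on $I$ for some $U$ that is holomorphic and tame on $\Delta_I$. It is \emph{global} if it is the restriction of an analytic function on $[-T,T]$. A real function is \emph{$\sigma$-slow}, where $1\le\sigma\le n^{O(1)}$, if $U$ can be chosen real on $\BR$ with $|U|\le\sigma n^{o(1)}$.
\end{definition}

Conjugates, tame linear combinations, averages and moderately long products of analytic functions are analytic. The same is true of global functions.

\begin{lemma}\label{Analytic}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $u$ is analytic on $I$ and negligible on a subinterval, then $U$ is negligible on the disc of radius $5|I|$ concentric with $I$.
\item If $u$ is $\sigma$-slow, its increments are at most $\sigma n^{o(1)}/T$. If moreover $u$ plus some affine function takes values negligibly close to integers, then $u$ is a polynomial up to a negligible error. A polynomial that is $\sigma$-slow on an interval is $\sigma$-slow on $[-T,T]$.
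\item Take a moderate number of analytic functions $u$, each significant somewhere on $I$. On a common subinterval each $u$ is significant, $1/u$ and $|u|$ are analytic, and $u\approx|u|e(a)$. Here $a$ is $1$-slow, and on the disc it has modulus at most $1$ and varies by at most $1/10$.
\item Let $\varphi$ be real and $N=O(\log n)$. If $e(2^i\varphi)$ is analytic for $0\le i\le N$, then on a subinterval $\varphi\approx\varphi_0+2^{-N}a$ modulo $1$, with $\varphi_0$ constant and $a$ as in \textup{(c)}.
\item Let $h_\theta$ be tame functions on $\BR$ with spectrum in $|\xi|\le n^{o(1)}/\sigma$, and let $\alpha$ be $\sigma$-slow. If $\theta\mapsto h_\theta(t)$ is analytic for each $|t|\le\rho\sigma$, then so is $h_\theta(\alpha(\theta))$. If $\alpha$ is a polynomial, the same holds with ``global'' in place of ``analytic.''
\end{enumerate}
\end{lemma}

\section{Worst Case: Upper Bound}\label{Worst}

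\subsection{The Statistics}

We index strings by $\BZ$ and identify a circular string with its periodic extension. A \emph{pointed string} $X=(x,o)$ is a string together with a real \emph{origin} $o$, and $X+t$ means $(x,o+t)$. Positions in $X$ are measured from its origin. A statistic $F$ assigns to $x$ a function $F(x;\cdot)$ on $\BR$, and we put $F(X)=F(x;o)$.

Let
\[\sigma_j=\rho^j,\qquad R_j=\rho^{10}\sigma_j^2,\]
and let $J=O(1/\eps)$ be least with $\sigma_J\ge\rho n$. We will choose moderate numbers $D_1,\dots,D_J$. For a constant integer $m\ge0$, called the \emph{order}, put $R_{j,m}=R_j/L^m$ and $D_{j,m}=D_j/L^m$. At level $0$ we set $D_0=D_{0,m}=2$ instead.

\begin{definition}
The class $\CF_{0,m}$ consists of the statistics
\[\sum_{i:\,x_i=b}\chi\big(4(t+s-i)\big),\qquad b\in\{0,1\},\quad|s|\le R_{0,m}.\]
For $j\ge1$, $f\in\CF_{j-1,m}$ and $k\in\BZ$, the $k$th \emph{band} of $f$ is
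\[f_k(x;t)=\int f(x;t-\sigma_jv)\,\chi(v)e(kv)\,dv,\]
which is $f$ with its Fourier transform multiplied by $\psi(\sigma_j\xi-k)$. A level-$j$ \emph{monomial} of order $m$ is a product
\[M(x;t)=\prod_{a=1}^d f^{(a)}_{k_a}(x;t+s_a),\qquad f^{(a)}\in\CF_{j-1,m},\quad |s_a|\le R_{j,m}.\]
It has \emph{degree} $d\ge0$, \emph{offsets} $s_a$ and \emph{index} $\ind M=\sum_ak_a$. The class $\CF_{j,m}$ of level-$j$ statistics consists of these monomials with $d\le D_{j,m}$ and $|\ind M|\le D_{j,m}$.
\end{definition}

Write $X\sim_jY$ if $F(X)\approx F(Y)$ for all $F\in\CF_{j,m}$. Call $X$ \emph{$j$-flat} if $X+t\sim_jX$ for all $|t|\le R_{j,m}$. Call it \emph{$j$-periodic} if its bits in $[-R_{j,m},R_{j,m}]$ have a period smaller than $\sigma_j/D_{j,m}$. Each notion depends on the order $m$. We record some consequences of the definitions.
\begin{enumerate}[label=(S\arabic*)]
\item The classes consist of tame functions and are closed under conjugation. The spectrum of a monomial lies within $d/\sigma_j$ of $\ind M/\sigma_j$. So $F\in\CF_{j,m}$ has spectrum in $|\xi|\le2D_{j,m}/\sigma_j$, and $f\in\CF_{j-1,m}$ is the sum of its bands with $|k|\le K_j:=3\rho D_{j-1}$.
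\item Up to a negligible error, $F(X)$ depends only on the bits within $2R_{j,m}$ of the origin. If $F\in\CF_{j,m+1}$ and $|t|\le R_{j,m+1}$, then the translate $X\mapsto F(X+t)$ is in $\CF_{j,m}$.
\item If $X$ is $j$-periodic of order $m$, it is $j$-flat of order $m+1$. Indeed, by (S2) we may pass to the periodic extension, and then (S1) leaves only the frequency $0$. No string is $0$-periodic.
\item The level-$0$ statistics determine $e(o)$ linearly. Indeed, $\sum_i\chi(4(t-i))$ is a trigonometric polynomial of degree $2$ in which $e(t)$ has coefficient $1/4$. When $t+s$ is an integer, the level-$0$ statistic with $b=1$ equals the bit $x_{t+s}$.
\end{enumerate}

Raising the order weakens all of these notions, so we often leave it unnamed. ``The level-$j$ statistics'' means $\CF_{j,m}$, and ``the level-$j$ window'' means $|t|\le R_{j,m}$, for a suitable $m$. \emph{The order in a conclusion depends only on the level and on the orders in the hypotheses.} Since $\rho\sigma_{j+1}$ and $R_{j-1}$ are smaller than $R_{j,m}$ by a power of $n$, a level-$j$ window absorbs shifts of these sizes at the cost of one order.

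We say that $(x,o)$ and $(y,o')$ \emph{coincide} on a window if $o-o'\approx b$ for an integer $b$, and $x_i=y_{i-b}$ whenever $i-o$ is in the window. Section \ref{Induction} proves the following.

\begin{theorem}\label{Determine}
There are moderate $D_1,\dots,D_J$ such that the following holds for $0\le j\le J$. If $X\sim_jY$, then either $X$ and $Y$ coincide on the level-$j$ window, or both are $j$-periodic and the periodic extensions of their windows are translates of each other.
\end{theorem}

\subsection{Estimating the Top Level}\label{Estimation}

\begin{lemma}\label{Estimate}
Let $p\ge n^{-o(1)}$. If the trace distributions of two circular strings $x,y$ of length $n$ are within total variation distance $\exp(-\rho^{16})$, then $F(x;0)\approx F(y;0)$ for all $F\in\CF_{J,0}$.
\end{lemma}

\begin{proof}
\emph{Step 1: generating functions.} For moderate $K$ and letters $b_1,\dots,b_K$, let
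\[H(x;w)=\sum_{i_1\in\BZ/n}\ \sum_{i_1<\dots<i_K<i_{K+1}=i_1+n}\ \prod_{a=1}^K\mathbf 1[x_{i_a}=b_a]\,w_a^{\,i_{a+1}-i_a-1}.\]
Define $H(\tilde x;v)$ in the same way for a trace $\tilde x$, using its own length. Summing over the tuples of $x$ that survive gives $\BE H(\tilde x;v)=p^KH(x;q+pv)$. Hence $|H(x;w)-H(y;w)|\le2(n/p)^K\exp(-\rho^{16})$ when every $w_a$ lies in the disc $\mathcal D=\{|w-q|\le p\}$.

We extend this to $\CZ(\rho^{13})$, where $\CZ(\Lambda)=\{w:|1-w|^2\le\Lambda(1-|w|^2)\}$. In the coordinate $\zeta=(1+w)/(1-w)$, the unit disc, $\CZ(\rho^{13})$ and $\mathcal D$ are the half-planes where $\operatorname{Re}\zeta$ is at least $0$, $\rho^{-13}$ and $q/p$, respectively. For $w_0\in\CZ(\rho^{13})\setminus\mathcal D$, apply Cauchy's formula to $w^G$ on the strip $0\le\operatorname{Re}\zeta\le1/p$, with the kernel
\[\frac{\exp\big(\rho^{15}(\zeta-\zeta_0)+(\zeta-\zeta_0)^2\big)}{\zeta-\zeta_0}.\]
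The left edge contributes at most $\exp(-\rho^2/2)$. The right edge gives a measure on $\mathcal D$, of total variation $\exp(\rho^{15}n^{o(1)})$, whose $G$th moment is therefore within $\exp(-\rho^2/2)$ of $w_0^G$ for every $G\ge0$. For $w_0\in\mathcal D$ use a point mass. Integrating against the product of $K$ such measures, we get
\begin{equation}\label{HClose}
|H(x;w)-H(y;w)|\le\exp(-\rho^2/3)\qquad\text{for all }w\in\CZ(\rho^{13})^K.
\end{equation}

\emph{Step 2: expanding $F$.} Unwinding the definition of $F$ gives a tree with a moderate number $K$ of leaves, and a formula
\[F(x;t)=\sum_{i\in\BZ^K}\Phi(i_1-t,\dots,i_K-t)\prod_a\mathbf 1[x_{i_a}=b_a].\]
We have $|\wh\Phi|\le1$. On the support of $\wh\Phi$, the frequencies of the leaves below any level-$l$ node have a sum of modulus at most $2D_l/\sigma_l$. The sum of $|\Phi|$ over all tuples is tame. By the decay of $\chi$, the tuples in which two leaves below a level-$l$ node are more than $4R_l$ apart contribute negligibly to it.

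The function $F(x;\cdot)$ has period $n$ and spectrum in $(-1/n,1/n)$, so it equals its mean. This mean is $1/n$ times the same sum, taken over tuples modulo $(n,\dots,n)$, with $\Phi$ replaced by $\bar\Phi(i)=\int\Phi(i_1-t,\dots,i_K-t)\,dt$. Split the sum into $K!$ parts according to the order of the leaves, breaking ties by label. In one part, relabel so that $i_1\le\dots\le i_K$, and put $G_a=i_{a+1}-i_a$. Let $l_a<J$ be the largest level at which no node has leaves on both sides of the $a$th gap. Then $\bar\Phi$ is a combination, of tame total weight, of exponentials $\prod_ae(\omega_aG_a)$ with $|\omega_a|\le n^{o(1)}/\sigma_{l_a}$. Also, the tuples with some $G_a>1/\lambda_a$ contribute negligibly, where $\lambda_a=1/(4R_{l_a+1})$.

We may therefore insert, for each $a$ and with $N=\lfloor\rho\rfloor$, the cutoff
\[e^{-\lambda_aG_a}\sum_{s\le N}\frac{(\lambda_aG_a)^s}{s!}=\frac1{2\pi i}\oint_{|v|=1/2}\frac{e^{-\lambda_a(1-v)G_a}}{(1-v)v^{N+1}}\,dv,\]
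which lies in $[0,1]$ and is $\approx1$ for $G_a\le1/\lambda_a$. Up to a negligible error, $F(x;0)$ is now a combination, of total weight $\exp(\rho n^{o(1)})$, of sums
\[\sum_{i_1\in\BZ/n}\ \sum_G\ \prod_a\mathbf 1[x_{i_a}=b_a]\prod_az_a^{G_a},\qquad z_a=e^{-\lambda_a(1-v_a)}e(\omega_a).\]
Since $1-|z_a|^2\ge\lambda_a/2$ and $|1-z_a|=O(\lambda_a+|\omega_a|)$, we have $z_a\in\CZ(\rho^{12}n^{o(1)})$.

\emph{Step 3: wrapping around the circle.} Summing each $G_a$ over a residue class modulo $n$ produces the factor $\prod_a(1-z_a^n)^{-1}$, which is tame, and leaves gaps of length at most $n$. Group the remaining terms by the cyclic arrangement of the leaves in $\BZ/n$, allowing ties. There is a tame number of arrangements. In each one, every gap is a fixed union of arcs between consecutive leaves. So the arrangement contributes a multiple, of modulus at most $1$, of some $H(x;w)$ in which each $w_b$ is a product of at most $K$ of the $z_a$. Such a product satisfies $|1-w_b|\le K\max|1-z_a|$ and $|w_b|\le\min|z_a|$, so it lies in $\CZ(\rho^{13})$. Now \eqref{HClose} finishes the proof.
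\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The level-$J$ window is much longer than $n$. By Lemma \ref{Estimate} and Theorem \ref{Determine}, two strings that are not rotations of each other have trace distributions at distance more than $\delta=\exp(-\rho^{16})$. For each such pair, fix an event whose probabilities differ by more than $\delta$. With $O(n/\delta^2)$ traces, Hoeffding's inequality shows that the frequencies of all of these at most $4^n$ events are within $\delta/3$ of their probabilities, except with probability $2^{-n}$. Only the true circular string fits these frequencies. Since $\rho^{16}=n^{16\eps}$ and $\eps$ is arbitrary, the theorem follows.
\end{proof}

\section{The Statistics Determine the String}\label{Induction}

We prove Theorem \ref{Determine} by induction on the level, together with the following proposition. Its statement at level $j$ involves only $D_0,\dots,D_{j-1}$.

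\begin{proposition}\label{Exist}
For $1\le j\le J$ and every order $m$, there are an order $\mu$ and a moderate $d$ with the following property. Let $P$ be the least period of $X$ on $[-R_{j,m+1},R_{j,m+1}]$, with $P=\infty$ if this exceeds $\sigma_j$. Suppose that $P\ge\sigma_{j-1}/D_{j-1,\mu}$. Let $|\nu|\le10D_{j-1}/\sigma_{j-1}$, and if $P<\infty$ assume that $\nu P\in\BZ$. Then there is a level-$j$ monomial $M$ of order $m$, with degree at most $d$ and offsets at most $P$, such that
\[|\ind M-\sigma_j\nu|\le d\qquad\text{and}\qquad|M(X)|\ge e^{-d}.\]
\end{proposition}

In Sections \ref{CarrierSec}--\ref{RigidSec} we assume Proposition \ref{Exist} at all levels up to $j$, which is no assumption when $j=0$. For $j\ge1$, a diagonal argument gives a moderate $D_j$ with $D_j\ge L^{m+3}d$ for each fixed $m$ and all large $n$. In Section \ref{Closing} we close the induction.

A \emph{family} is a sequence $X=(X_\theta)_{\theta\in I}$ of pointed strings on an interval, and $X+\alpha$ means $(X_\theta+\alpha(\theta))_\theta$. The family is \emph{$j$-analytic} or \emph{$j$-global} if $\theta\mapsto F(X_\theta)$ is analytic or global, respectively, for all level-$j$ statistics $F$. It is \emph{$j$-flat} if all its members are, and \emph{integral} if all its origins are integers.

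Suppose that $Y+t$ is $(j-1)$-global for every $t$ in the level-$j$ window. Then the bands, the monomials of moderate degree and the level-$j$ statistics of $Y$ are global too. By Lemma \ref{Analytic}(a), the continuation of a global function to $[-T,T]$ is unique up to negligible errors. We denote the continued values by the same symbols $F(Y_\theta+t)$, and call $Y_\theta$ a \emph{virtual string} when $\theta$ lies outside the interval of $Y$. By the same lemma, virtual strings inherit the following identities up to negligible errors: a statistic is the sum of its bands, a monomial is a product of bands, the conjugate of $f_k$ is $(\bar f)_{-k}$, and the truncated sampling formula \eqref{Sampling} holds. In particular, Lemma \ref{Analytic}(e) applies to them.

\subsection{Carriers}\label{CarrierSec}

Let $j\ge1$, and let $X$ be a single pointed string or a family that is $j$-analytic of order $m$. Let $P_\theta$ be the period of $X_\theta$ as defined in Proposition \ref{Exist}, and put $P=\max_\theta P_\theta$. There are three cases.

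The \emph{flat case} is $P<\sigma_{j-1}/D_{j-1,\mu}$. By (S3), the level-$(j-1)$ statistics $f$ are then constant across the level-$j$ window, and $f_k\approx0$ for $k\ne0$. Since $f_0$ and $|f_k|^2$ are level-$j$ statistics, Lemmas \ref{Compare}, \ref{Lift} and \ref{Align} below hold with all shifts equal to zero. We omit this case from their proofs.

Otherwise we are in the \emph{periodic case} if $P<\sigma_j/D_{j,m+1}$, and we put $\kappa=\sigma_j/P$. In the remaining \emph{generic case} we put $\kappa=1$. Let $N=O(\log n)$ be least with $2^N\kappa\ge K_j$. Given monomials $C_0,\dots,C_N$ and an integer $|h|\le2^N$, let $C^{(h)}$ be the product of the $C_i$ over the nonzero binary digits of $|h|$, conjugated if $h<0$.

\begin{lemma}\label{Carriers}
After passing to a subinterval, there are monomials $C_0,\dots,C_N$ of moderate degree, called \emph{carriers}, that are significant at every $X_\theta$ and have $\ind C_i-2^i\kappa$ moderate. They have the following properties, for $f\in\CF_{j-1,m}$ and $|t|\le2R_{j,m+2}$.
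\begin{enumerate}[label=\textup{(\alph*)}]
\item For each $|k|\le K_j$, either there is an integer $h=h(k)$ with $|h|\le2^N$ and $k-h\kappa$ moderate, or $k$ is \emph{silent}, meaning that $f_k(X_\theta+t)\approx0$ for all $f,\theta,t$.
\item The \emph{test monomials} $|C_i|^2$, $C_i^2\overline{C_{i+1}}$, $|f_k(\cdot+t)|^2$ and $f_k(\cdot+t)\overline{C^{(h(k))}}$ lie in $\CF_{j,m}$. In the generic case so does $C_0$.
\item In the periodic case the carriers have offsets at most $P$, we have $P_\theta=(1-o(1))P$, and $C_i(X_\theta+t)\approx e(2^it/P_\theta)\,C_i(X_\theta)$. The test monomials change negligibly when $X_\theta$ is shifted by at most $\sigma_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition \ref{Exist} to a member with $P_\theta=P$, taking $\nu=2^i\kappa/\sigma_j$. In the generic case with $P<\infty$, first round $\nu$ to a multiple of $1/P$. This gives $C_i$ with $|\ind C_i-2^i\kappa|$ at most $d$ in the periodic case, and at most $d+D_{j,m+1}$ in the generic case. Since $|C_i|^2$ is a level-$j$ statistic, Lemma \ref{Analytic}(c) makes all $C_i$ significant on a subinterval. In the generic case take $h(k)=k$. Then (b) holds because $N=o(L)$.

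In the periodic case, (S2) lets us replace each $X_\theta$ by the periodic extension of its window. Put $\kappa_\theta=\sigma_j/P_\theta$, so that $\kappa_\theta\ge\kappa\ge L^2d$. By (S1), $C_i(X_\theta+t)$ is a nonzero multiple of a single harmonic $e(h_it/P_\theta)$, where $|h_i\kappa_\theta-2^i\kappa|\le2d$. This forces $h_0=1$. It also gives $|h_{i+1}-2h_i|\kappa_\theta\le6d$, so $h_i=2^i$. Hence $2^N|\kappa_\theta-\kappa|\le2d$.

A nonzero band has $|k-h\kappa_\theta|\le1$ for some $|h|\le2^N$, and then $|k-h\kappa|\le3d$. This proves (a). The test monomials have degree and index $O(d\log n)=o(\kappa)$. So they lie in $\CF_{j,m}$, and by (S1) they are invariant under shifts.
\end{proof}

\begin{lemma}\label{Compare}
Let $X$ be a pointed string with carriers as above, and let $Y$ be a pointed or virtual string with $X\sim_jY$ of order $m$. Then there is $0\le\beta\le\sigma_j$ such that $f_k(X+\beta+t)\approx f_k(Y+t)$ for all bands and all $t$ in the level-$j$ window. Hence $X+\beta+t\sim_{j-1}Y+t$. In the generic case, $\beta=0$ and $C_i(X)\approx C_i(Y)$.
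\end{lemma}

\begin{proof}
We have $|C_i(X)|\approx|C_i(Y)|$. In the generic case $C_0(X)\approx C_0(Y)$, and we take $\beta=0$. In the periodic case, use Lemma \ref{Carriers}(c) to choose $\beta$ with $C_0(X+\beta)\approx C_0(Y)$. In both cases the test monomials agree at $X+\beta$ and $Y$.

The monomials $C_i^2\overline{C_{i+1}}$ now give $C_i(X+\beta)\approx C_i(Y)$ successively. The total loss over $N$ steps is a tame factor. Dividing $f_k\overline{C^{(h)}}$ by the significant number $\overline{C^{(h)}}$ treats the bands that are not silent. The monomials $|f_k|^2$ treat the silent ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Determine} at level $j$]
For $j=0$, (S4) shows that $X$ and $Y$ coincide. For $j\ge1$, take $\beta$ from Lemma \ref{Compare}. Apply the theorem at level $j-1$ to $X+\beta+t$ and $Y+t$, with $t$ running over a grid in the level-$j$ window. Choose the grid so that consecutive level-$(j-1)$ windows overlap in at least half their length.

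If the strings coincide at one grid point, they coincide at its neighbors, since two words with a common short period that agree on the overlap agree everywhere. Then $X+\beta$ and $Y$ coincide on the level-$j$ window. Otherwise the second alternative holds at every grid point, and by Fine--Wilf it holds at level $j$. Finally, $\beta\ne0$ only if $X$ is $j$-periodic, and then coincidence of $X+\beta$ with $Y$ also gives the second alternative.
\end{proof}

\subsection{Analytic Families}

We next descend one level while keeping the dependence on $\theta$ analytic.

\begin{lemma}\label{Lift}
Let $X$ be $j$-analytic, with $j\ge1$. On a subinterval there are a $\sigma_j$-slow function $\alpha$ and a function $0\le\beta\le\sigma_j$ such that $X+\alpha+\beta+t$ is $(j-1)$-analytic for every $t$ in the level-$j$ window. Either $\beta=0$ or $X$ is $j$-flat.
\end{lemma}

\begin{proof}
In the generic case put $\beta=0$. In the periodic case $X$ is $j$-flat, and we choose $\beta(\theta)$ with $C_0(X_\theta+\beta)\approx|C_0(X_\theta)|$. Evaluate everything at $X+\beta$. On a subinterval, $C_0$ and all test monomials are then analytic.

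Use Lemma \ref{Analytic}(c) to write $C_0\approx|C_0|e(a)$ and $C_i^2\overline{C_{i+1}}\approx|C_i^2C_{i+1}|e(b_i)$. Define
\[c_N=0,\qquad c_i=\tfrac12(b_i+c_{i+1}),\qquad\varphi=c_0-a.\]
All of these have modulus at most $2$ on the disc. Induction on $i$ gives $e(2^i\varphi)C_i\approx|C_i|e(c_i)$. So $e(h\varphi)C^{(h)}$ and its reciprocal are analytic. Dividing a test monomial by the conjugate of this function shows that $e(h\varphi)f_k(X+\beta+t)$ is analytic, where $h=h(k)$.

Put $\alpha=\sigma_j\varphi/\kappa$. As a function of $t$,
\[e(h\varphi)\,e(-h\kappa t/\sigma_j)\,f_k(X+\beta+t)\]
has spectrum in $|\xi|\le n^{o(1)}/\sigma_j$. By Lemma \ref{Analytic}(e), it stays analytic when $t$ is replaced by $t+\alpha$. The result of this substitution is $e(-h\kappa t/\sigma_j)f_k(X+\alpha+\beta+t)$. Now sum over the bands that are not silent.
\end{proof}

Integrality enters in the next proposition, which lets us continue statistics beyond the subinterval. Call a $j$-analytic family \emph{good} if it is $j$-flat, or if its origin is congruent modulo $1$ to an affine function of $\theta$.

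\begin{proposition}\label{Continue}
Let $X$ be $j$-analytic.
\begin{enumerate}[label=\textup{(\alph*)}]
\item On a subinterval there is a $\sigma_j$-slow $\alpha$ such that $X+\alpha$ is $j$-global, and is either integral or $j$-flat.
\item If $X$ is good, then it is $j$-global.
\item Suppose that $X$ is good and $j\ge1$. On a subinterval there is a family $\wh X$, obtained by shifting each $X_\theta$ by at most $\sigma_jn^{o(1)}$, with two properties. First, $\wh X+t$ is a good $(j-1)$-analytic family for every $t$ in the level-$j$ window. Second, $\wh X\sim_jX+\alpha$ for a $\sigma_j$-slow polynomial $\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
At each level, (a) implies (b). If $X$ or $X+\alpha$ is flat, then $X\sim_jX+\alpha$. If not, $\alpha$ is a polynomial by Lemma \ref{Analytic}(b), and $X=(X+\alpha)-\alpha$ is global by Lemma \ref{Analytic}(e). In both cases $X$ is global on the subinterval, and by Lemma \ref{Analytic}(a) on its whole interval.

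Let $j=0$. By (S4), $e(o)$ is analytic, so Lemma \ref{Analytic}(c) gives a $1$-slow $\alpha$ with $X+\alpha$ integral. By (S4) and Lemma \ref{Analytic}(e), each bit in the window of $X+\alpha$ is analytic in $\theta$. If $U$ represents such a bit, then $U(1-U)$ is negligible on a disc by Lemma \ref{Analytic}(a). So the bit is constant. By (S2), the statistics of $X+\alpha$ are constant, which proves (a).

Let $j\ge1$, and let $X'=X+\alpha+\beta$ be given by Lemma \ref{Lift}. Apply (a) at level $j-1$ to each $X'+t$, obtaining a shift $\alpha_t$. If some $X'+t+\alpha_t$ is integral, pass to its subinterval and put $\wh X=X'+\alpha_t+t-\lfloor t\rfloor$. This family is integral, and its translates across the level-$j$ window are $(j-1)$-analytic by Lemma \ref{Analytic}(e). Otherwise, every $X'+t$ is $(j-1)$-flat on a subinterval, and hence on the whole interval by Lemma \ref{Analytic}(a). We then put $\wh X=X'$, which is $j$-flat.

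In both cases all the families $\wh X+t$ are good, so they are $(j-1)$-global by (b). Therefore $\wh X$ is $j$-global. Write $\wh X=X+\alpha'+\beta$, where $\alpha'$ is $\sigma_j$-slow. If $X$ or $\wh X$ is $j$-flat, then both are and $\wh X\sim_jX$, so (a) and (c) hold with the shift $0$. Otherwise $\beta=0$ and $\wh X$ is integral, so (a) holds with the shift $\alpha'$. If $X$ is good, then $\alpha'$ is a polynomial by Lemma \ref{Analytic}(b), which gives (c).
\end{proof}

The last lemma of this subsection says that two descents from the same level-$j$ data move together.

\begin{lemma}\label{Align}
Let $j\ge1$. Suppose that, for all $t$ in the level-$j$ window, $Z+t$ is $(j-1)$-analytic on $I$ and $Y+t$ is $(j-1)$-global. Suppose also that $Z\sim_jY+\tau$ on $I$, where $\tau$ is $\sigma_j$-slow and $Y$ may be virtual on $I$. Then on a subinterval of $I$,
\[Z+t\sim_{j-1}Y+c+\tau'+t\qquad\text{for all $t$ in the level-$j$ window},\]
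where $c$ is a constant with $|c|\le\sigma_jn^{o(1)}$ and $\tau'$ is $\sigma_{j-1}$-slow.
\end{lemma}

\begin{proof}
The family $Z$ is $j$-analytic. Take its carriers, for an order high enough that all their bands are analytic for $Z$ and global for $Y$. Apply Lemma \ref{Compare} at each $\theta$. Note that $\sigma_j/(2^N\kappa)\le\sigma_{j-1}$.

In the generic case we get $Z+t\sim_{j-1}Y+\tau+t$ and $C_i(Z)\approx C_i(Y+\tau)$. By Lemma \ref{Analytic}(e), $e(-2^i\tau/\sigma_j)C_i(Y+\tau)$ is analytic. It is significant, so $e(2^i\tau/\sigma_j)$ is analytic on a subinterval. Lemma \ref{Analytic}(d) gives $\tau/\sigma_j\approx\varphi_0+2^{-N}a$ modulo $1$. Both sides have increments $o(1)$, so the integer by which they differ is constant. Thus $\tau$ is a constant plus a $\sigma_{j-1}$-slow function.

In the periodic case, the bands of $Z+t$ and $Y+\delta+t$ agree, where $\delta=\tau-\beta$. We may change $\delta$ by any multiple of $P_\theta$ of size at most $\rho\sigma_j$. With $s=P/4$, Lemma \ref{Carriers}(c) gives
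\[e(-2^i\delta/P_\theta)\approx\frac{C_i(Y)}{C_i(Z)},\qquad e(2^is/P_\theta)\approx\frac{C_i(Z+s)}{C_i(Z)}.\]
The right sides are analytic on a subinterval. By Lemma \ref{Analytic}(d), modulo $1$ we have $\delta/P_\theta\approx\varphi_0+2^{-N}a$ and $s/P_\theta\approx\varphi_1+2^{-N}a'$. Since $s/P_\theta\in[\frac14,\frac13]$, we can choose $\varphi_1$ so that the second relation holds without reduction modulo $1$. So $P_\theta$ is a constant plus a $\sigma_{j-1}$-slow function. Taking $0\le\varphi_0<1$, we replace $\delta$ by $P_\theta(\varphi_0+2^{-N}a)$, which has the required form.
\end{proof}

\subsection{Rigidity}\label{RigidSec}

\begin{proposition}\label{Rigid}
Let $j<J$. For every order $m$ there is an order $\mu$, independent of $\gamma$, with the following property. Let $X$ be a pointed string and $\sigma_j/\sqrt T\le r\le\sigma_{j+1}/T$. Suppose that the family $(X+u+\theta r)_{|\theta|\le T}$ is $j$-analytic of order $m$ for every $|u|\le R_{j+1,m}/2$. Then the least period $P$ of $X$ on $[-R_{j+1,m+1},R_{j+1,m+1}]$ is at most $\sigma_{j+1}$. Moreover, either $P<\sigma_j/D_{j,\mu}$, or $r$ is within $\sigma_j/\sqrt T$ of a multiple of $P$.
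\end{proposition}

Assume these hypotheses for the rest of the subsection. A \emph{path} with \emph{base} $u$ is built as follows. Start from the good family $X^j_\theta=X+u+\theta r$ on an interval of length at least $T/3$. Given $X^l$ with $l\ge1$, take $\wh X^l$ from Proposition \ref{Continue}(c). Then either stop, or put $X^{l-1}=\wh X^l+t_l$ for some $|t_l|\le R_{l,M}$. Here $M$ is a fixed order, exceeding by at least $2$ all the orders that arise in this construction and in the next proof. Those orders depend only on $m$ and $j$.

A path uses Proposition \ref{Continue} at most $j$ times, so all paths obey the same estimates. The origin of each family on a path differs from that of $X^j$ by a constant plus $O(\sigma_jn^{o(1)})$. We first show that a path can be moved to another time interval.

\begin{lemma}\label{Move}
Take a path with base $u$ ending at $\wh X^i$, where $i\ge1$, and let $|t_i|\le R_{i,M}$. Let $I'$ be $[T/2,T]$ or $[-T,-T/2]$, and suppose that $u'=u+t_j+\dots+t_i$ satisfies $|u'|\le R_{j+1,m}/2$. Then there is a path with base $u'$ that starts on $I'$, uses shifts of size at most $\rho\sigma_l$ at level $l$, and ends at a family $\wh Y^i$ with the following property. On a subinterval of the interval of $\wh X^i$,
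\[\wh X^i+t_i+t\ \sim_{i-1}\ \wh Y^i+c+\tau+t\qquad(|t|\le R_{i,M}),\]
where $|c|\le\sigma_in^{o(1)}$ is constant and $\tau$ is $\sigma_{i-1}$-slow.
\end{lemma}

\begin{proof}
Work on the interval of $\wh X^i$. For $i\le l\le j$ put $s_l=t_l+\dots+t_i$, and define $Z^j=X^j+s_j$ and $Z^{l-1}=\wh X^l+s_l$. Then $Z^l=X^l+s_l$ for $l\ge i$. So $Z^{l-1}\sim_lZ^l+\alpha_l$ for a $\sigma_l$-slow $\alpha_l$.

We construct $Y^l$ so that $Z^l\sim_lY^l+\tau_l$ with $\tau_l$ being $\sigma_l$-slow. Let $Y^j_\theta=X+u'+\theta r$ on $I'$. Its continuation agrees with $Z^j$ by Lemma \ref{Analytic}(a), so we can take $\tau_j=0$. Given $Y^l$, Proposition \ref{Continue}(c) gives $\wh Y^l\sim_lY^l+\alpha'_l$ with $\alpha'_l$ a polynomial. Both sides are global, so this relation holds on all of $[-T,T]$. Hence
\[Z^{l-1}\sim_l\wh Y^l+\tau_l+\alpha_l-\alpha'_l.\]
Apply Lemma \ref{Align}, and put $Y^{l-1}=\wh Y^l+c$ and $\tau_{l-1}=\tau'$. The application with $l=i$ is the claim.
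\end{proof}

Call a good family $Y$ at level $i$ \emph{rigid} if there is a $\sigma_i$-slow polynomial $g$ such that the level-$i$ statistics of $Y_\theta+g(\theta)$ are independent of $\theta\in[-T,T]$, up to negligible errors. Since $Y+g$ is global, it suffices to check this on a subinterval.

\begin{lemma}\label{AllRigid}
For $0\le i\le j$, the family $X^i$ is rigid on every path whose base satisfies $|u|\le R_{j+1,m}/2-3(i+1)R_j$.
\end{lemma}

\begin{proof}
We use induction on $i$. The case $i=0$ was shown in the proof of Proposition \ref{Continue}: a family cannot be $0$-flat, so the shift found there is a polynomial. Let $i\ge1$, write $\wh X=\wh X^i$ and $\sigma=\sigma_{i-1}$, and fix a time $\theta_0$ in the interval of $\wh X$. By induction, for each $|t|\le R_{i,M}$ there is a $\sigma$-slow polynomial $g_t$ with $g_t(\theta_0)=0$ and
\begin{equation}\label{Star}
\wh X_\theta+t+s+g_t(\theta)\ \sim_{i-1}\ \wh X_{\theta_0}+t+s\qquad(|s|\le R_{i-1,m_1},\ |\theta|\le T).
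\end{equation}
The same holds on every path with base within $3R_j$ of $u$. We take the order $m_1$ high enough that both \eqref{Star} and Lemma \ref{Move} hold with order $m_1$. Let $m_2$ be the order that Theorem \ref{Determine} then returns at level $i-1$.

\emph{Anchors.} Call $t$ an \emph{anchor} if $\wh X_{\theta_0}+t$ has an integer origin and is not $(i-1)$-periodic of order $m_2$. Let $w_t$ be its word on the window of order $m_2$. By Theorem \ref{Determine}, an occurrence of $w_t$ in one string gives an occurrence at the corresponding position of any actual string related to it by $\sim_{i-1}$.

Distinct occurrences of $w_t$ in a string are at least $\sigma/D_{i-1,m_2}$ apart, which is much more than the increments of a $\sigma$-slow function. So we have the following principle.
\begin{quote}
$(\ast)$ Suppose that a $\sigma$-slow function is, at each time, the displacement between two occurrences of $w_t$ in some string. If it vanishes at one time, it vanishes at all times.
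\end{quote}
By \eqref{Star} and $(\ast)$, anchors at distance at most $R_{i-1,m_1}$ have $g_t\approx g_{t'}$.

It suffices to show that all anchors with $|t|\le R_{i,M+1}$ have the same polynomial $g$. (If there are none, take $g=0$.) Indeed, near an anchor, \eqref{Star} says that the level-$(i-1)$ statistics of $\wh X+g$ do not depend on $\theta$. Near any other bit, $\wh X_{\theta_0}$ is flat by (S3), so \eqref{Star} remains true with $g$ in place of $g_t$. Hence the level-$i$ statistics of $\wh X+g$ do not depend on $\theta$, and $X^i$ is rigid by Proposition \ref{Continue}(c).

\emph{Case 1: $R_{i-1,m_1}\ge3\sigma_{j+1}$.} Take $\theta_0$ and $\theta$ to be the left and right ends of the interval. The word $w_t$ occurs in $\wh X_\theta$ at $t+g_t(\theta)$. All members of $\wh X$ are shifts of the same string, so $w_t$ occurs in $\wh X_{\theta_0}$ at
\[t+(\theta-\theta_0)r+O(\sigma_jn^{o(1)}).\]
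By the bounds on $r$, this position lies in $(t,t+3\sigma_{j+1}]$. So any two anchors are joined by a chain of nearby anchors, and they have the same polynomial.

\emph{Case 2: $R_{i-1,m_1}<3\sigma_{j+1}$.} Now $R_i\le\rho^3\sigma_{j+1}$. Suppose that two anchors, with words $w$ and $w'$, have different polynomials. The displacement between the corresponding occurrences in $\wh X_\theta$ is an integer. By Lemma \ref{Analytic}(b), it is a nonconstant integer-valued polynomial $\lambda(\theta)$.

Call a path ending at level $i$ a \emph{witness} if, throughout its last interval, $w$ and $w'$ occur in its last family at positions $z(\theta)$ and $z(\theta)+\lambda(\theta)$, where $z$ and $\lambda$ are constants plus $\sigma$-slow functions and $|z|\le R_{i,M}$. Our path is a witness. Translating time only moves the base, so we may center the range $[-T,T]$ wherever we like.

We claim the following. Given a witness and a time $\theta^*$ in its interval with $|\lambda(\theta^*)|\le R_{i,M}/2$, there is a witness at distance between $T/2$ and $T$ from $\theta^*$, on whichever side we choose.

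Translate time so that $\theta^*=0$, shrinking the interval if necessary, and call the last family of the witness $\wh X$ again. Apply Lemma \ref{Move} with $t_i=z(0)$, obtaining $\wh Y$. With $y=c+\tau+z-z(0)$, we have on a subinterval $I_0$
\[\wh X+z\sim_{i-1}\wh Y+y,\qquad\wh X+z+\lambda\sim_{i-1}\wh Y+y+\lambda.\]
Fix $\theta_1\in I_0$, and fix $\theta_2$ in the interval of $\wh Y$. Use \eqref{Star} for $\wh Y$, with reference time $\theta_2$, at the positions $y(\theta_1)$ and $y(\theta_1)+\lambda(\theta_1)$. Let $g$ and $g'$ be the resulting polynomials. For $\theta\in I_0$,
\[\wh X_\theta+z(\theta)\sim_{i-1}\wh Y_{\theta_2}+y(\theta)-g(\theta).\]
Both sides are actual strings, so $w$ occurs in $\wh Y_{\theta_2}$ at $y(\theta)-g(\theta)$. By $(\ast)$, this position is a constant $y_0$. Likewise, $w'$ occurs in $\wh Y_{\theta_2}$ at a constant position $y_0'\approx y+\lambda-g'$. Therefore
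\[\lambda\approx(y_0'+g')-(y_0+g)\]
on $I_0$, and by Lemma \ref{Analytic}(a) on all of $[-T,T]$. On the interval of $\wh Y$, \eqref{Star} shows that $w$ and $w'$ occur at $y_0+g$ and $y_0'+g'$. Their displacement is an integer, so it equals $\lambda$ exactly. Also $|y_0+g|\le\rho\sigma_i$. This proves the claim.

We now iterate the claim. Errors do not accumulate: $w$, $w'$ and $\lambda$ are exact, and all estimates for a new witness come from its own path. We will take at most $R_i$ steps. The first moves the base by at most $R_j$, and each later one by at most $3\sigma_{j+1}$. Since $R_j=\rho^8\sigma_{j+1}^2$, the base stays within $3R_j$ of $u$, as required. Let $k$ be the degree of $\lambda$, and recall that initially $|\lambda|\le3R_{i,M+1}$.

If $k=1$, the slope of $\lambda$ is a nonzero integer. Move in the direction in which $|\lambda|$ decreases. Each step changes $\lambda$ by at most $\sigma n^{o(1)}$, so we reach a witness with $|\lambda|\le R_{i-1,m_1}$. Its two anchors are nearby, so they have the same polynomial. By $(\ast)$, $\lambda$ is constant, a contradiction.

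If $k\ge2$, move forward for time $3k\sigma$. By Lemma \ref{Analytic}(b), each witness shows that $|\lambda(\theta+1)-\lambda(\theta)|\le\sigma$ at all times within distance $T$ of it. So $\lambda$ changes by less than $R_{i-1}$ in total, and the claim keeps applying. But $\lambda(\theta+1)-\lambda(\theta)$ is a nonconstant integer-valued polynomial of degree $k-1$. It lies in $[-\sigma,\sigma]$ for at most $(k-1)(2\sigma+1)$ integers, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Rigid}]
Let $|u|\le R_{j+1,m}/4$, and apply Lemma \ref{AllRigid} with $i=j$ on the interval $[-T,T]$. It gives
\[X+u+g(0)\sim_jX+u+r+g(1),\qquad|g(1)-g(0)|\le\sigma_jn^{o(1)}/T.\]
Apply Theorem \ref{Determine}, and let $\mu$ be the resulting order. On a level-$j$ window around $u$, the string $X$ has either a period within $\sigma_j/\sqrt T$ of $r$, or a period smaller than $\sigma_j/D_{j,\mu}$. These periods are at most $\sigma_{j+1}$, which is much less than the length of the window. By Fine--Wilf, all these windows have the same least period $P$, and it divides each of the periods just found. None of the orders used depends on $\gamma$.
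\end{proof}

\subsection{Closing the Induction}\label{Closing}

\begin{proof}[Proof of Proposition \ref{Exist} at level $j$, from Proposition \ref{Rigid} at level $j-1$]
Take $\mu$ from Proposition \ref{Rigid}, and fix a small $\gamma>0$. If $P<\infty$, replace $X$ by the periodic extension of its window. At the end we reduce all offsets modulo $P$, and (S2) returns us to $X$.

Let $\Lambda$ be the set of $k$ such that $|f_k(X+s)|\ge e^{-T}$ for some $f\in\CF_{j-1,m}$ and $|s|\le R_{j,m}$. Then $\Lambda=-\Lambda\subset[-K_j,K_j]$. Let $k^*$ be an integer nearest to $\sigma_j\nu$. We claim that $k^*$ is a sum of at most $T^4$ elements of $\Lambda\cup\{\pm1\}$. Given this, discard the terms $\pm1$ and multiply the bands corresponding to the other terms. This proves the proposition with $d=2T^5=2n^{5\gamma}$ for all large $n$. Letting $\gamma$ tend to $0$ slowly makes $d$ moderate.

Suppose that the claim fails. Choose a maximal subset $\{k_1,\dots,k_s\}$ of $\Lambda\cup\{1\}$ with distinct subset sums. Then $s=O(\log n)$, and every element of $\Lambda\cup\{1\}$ is a combination of the $k_i$ with coefficients $0,\pm1$. The nonnegative trigonometric polynomial
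\[B(y)=\prod_{i=1}^s\cos(\pi k_iy)^{2\lceil T^3\rceil}\]
does not contain the frequency $k^*$, so $\int_0^1B(y)\cos(2\pi k^*y)\,dy=0$. Its integral is at least $n^{-O(1)}$, and it is negligible unless $\|k_iy\|\le1/(sT)$ for all $i$. Hence there is $y$ with
\[\|ky\|\le1/T\ \text{ for all }k\in\Lambda\cup\{1\},\qquad\|k^*y\|\ge1/6.\]
We may assume that $0<y\le1/T$. Put $r=\sigma_jy$.

For $f\in\CF_{j-1,m}$, $|u|\le R_{j,m}/2$ and integers $|\theta|\le T$, we have
\[f(X+u+\theta r)\approx\sum_{k\in\Lambda}e(k\theta y)\cdot\big[e(-k\theta y)f_k(X+u+\theta r)\big].\]
As a function of real $\theta$, each bracket is tame with spectrum in $[-y,y]$. So it is entire, and tame for complex $|\theta|=O(T)$. In the first factor we may replace $ky$ by its residue modulo $1$ of size at most $1/T$. Thus the family $X+u+\theta r$ is $(j-1)$-analytic of order $m$.

Either $r<\sigma_{j-1}/\sqrt T$, or Proposition \ref{Rigid} applies. In the second case, our assumption on $P$ shows that $P<\infty$ and that $r$ is within $\sigma_{j-1}/\sqrt T$ of a multiple of $P$. In both cases $\|\nu r\|\le10D_{j-1}/\sqrt T=o(1)$. Since $|k^*y-\nu r|\le y$, this contradicts $\|k^*y\|\ge1/6$.
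\end{proof}

This completes the induction, and with it the proofs of Theorems \ref{Determine} and \ref{Main}.

\section{Conclusion and Future Work}\label{Conclusion}

Several questions remain open.
\begin{enumerate}
\item Do quasipolynomially many traces suffice for circular strings?
\item Can the bound $\exp(n^{o(1)})$ be achieved in running time as well? Our algorithm examines all pairs of candidates.
\item Is the circular problem substantially harder than the linear one?
\end{enumerate}
The first question seems to need a new idea. The linear proofs nearly square the scale at each step and finish in $O(\log\log n)$ steps. We may have to follow a moving word for about $\sigma_j$ time steps of length about $\sigma_j$ each, which uses up almost the whole window that the deletion channel allows. For this reason our scales grow by only a factor $\rho$ per level, while the degrees multiply from one level to the next.

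\appendix
\section{Omitted Proofs}\label{Omitted}

\begin{proof}[Proof of Lemma \ref{Analytic}]
(a) Let $I_0$ be the subinterval. Interpolate $U$ at $N=\lfloor n^{c'}\rfloor$ equally spaced integers spanning at least half of $I_0$, where $c'>0$ is small. On the disc of radius $|I_0|$ concentric with $I_0$, the Lagrange basis polynomials are at most $C^N$, so the interpolant is negligible. Hermite's remainder formula, on the concentric circle of radius $9|I_0|$, bounds the error by $2^{-N}$ times a tame factor. So $U$ is negligible on this disc. Now apply the three circles theorem with radii $|I_0|$, $6|I|$ and $9|I|$. It raises the bound to a power $\Omega(1/\log n)$ and multiplies it by a tame factor, which leaves it negligible.

(b) By Cauchy's estimates, for fixed $k$ the $k$th differences of $u$ are at most $\sigma n^{o(1)}/T^k$ plus a negligible error. The case $k=1$ is the first claim. For a large constant $k$ these differences are $o(1)$. So the integer sequence that is negligibly close to $u$ plus the affine function has vanishing $k$th differences, and it is a polynomial. Finally, extrapolating a polynomial of degree $O(1)$ from $I$ to $|\theta|=O(T)$ increases its size by a factor $(T/|I|)^{O(1)}=n^{o(1)}$.

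(c) By Jensen's formula, each $U$ has a moderate number of zeros within $6|I|$ of a point of $I$ where it is significant. Choose a point in the middle half of $I$ at distance at least $|I|/n^{o(1)}$ from all these zeros. Divide each $U$ by the Blaschke product of its zeros, and apply Harnack's inequality to the quotient. This shows that $\log|U|$ is moderate on a disc of radius $|I|/n^{o(1)}$ about the chosen point. So on a disc that is smaller by a moderate factor, $\log U$ varies by at most $1/100$. Put $U^*(z)=\overline{U(\bar z)}$. Then $1/u$, $|u|$ and $a$ are represented by $1/U$, $(UU^*)^{1/2}$ and $(\log U-\log U^*)/(4\pi i)$, for suitable branches.

(d) By (c), $e(2^i\varphi)\approx e(a_i)$ on a subinterval. The function $2a_i-a_{i+1}$ is negligibly close to an integer at each point and varies by less than $1/2$, so this integer is constant. Hence $a_0\approx\varphi_0+2^{-N}a_N$.

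(e) Use \eqref{Sampling} with $\Omega=n^{o(1)}/\sigma$, $\Omega\ge1/\sigma$, and $t=\alpha(\theta)$. The terms with $|l|/(5\Omega)>\rho\sigma$ have a negligible sum, by the decay of $\chi$. In each of the polynomially many remaining terms, $\chi(5\Omega\alpha(\theta)-l)$ is analytic, because $\Omega\alpha$ is moderate on the disc. If $\alpha$ is a polynomial, this factor is global by (b).
\end{proof}

\end{document}
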